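\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ps}[1]{\F_p\llbracket #1\rrbracket}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\rd}{\bar{d}}
\newcommand{\Hc}{\widetilde{H}}

\begin{document}
\title[The compressed--inert conjecture for pro-$p$ groups]{On the compressed--inert conjecture for free pro-$p$ groups and Demushkin groups}
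\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compressed subgroup of a free pro-$p$ group of finite rank is inert. This is the pro-$p$ form of a conjecture of Dicks and Ventura. For a Demushkin group of rank $d\geq 3$, the implication is shown to hold for subgroups of rank less than $d$, and to fail in rank $d$. Both results follow from an $L^2$-subgroup rigidity theorem, valid for every finitely generated pro-$p$ group whose mod-$p$ Iwasawa algebra is a Sylvester domain. We also obtain a sharpening of the Hanna Neumann inequality and a freeness theorem for subgroups of one-relator pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}

\par Let $F$ be a free group of finite rank, and write $d(H)$ for the least number of generators of a group $H$. In their work on train tracks \cite{BH}, Bestvina and Handel proved that the subgroup $H$ fixed by an automorphism of $F$ satisfies $d(H)\leq d(F)$. Dicks and Ventura \cite{DV} then found that such a subgroup has a much stronger property, namely
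\[d(H\cap K)\leq d(K)\quad\text{for every subgroup }K\text{ of }F.\]
They called a subgroup with this property \emph{inert}. If the inequality is only required for those $K$ which contain $H$, the subgroup is said to be \emph{compressed}.

\par Compression only concerns the subgroups lying above $H$, whereas inertia controls the position of $H$ relative to every other subgroup. The assertion that the two properties are nevertheless equivalent originates in \cite{DV}, and came to be known as the \emph{compressed--inert conjecture}. Antol\'in and Jaikin-Zapirain \cite{AJ} related it to $L^2$-homology. They showed that a homological condition, called $L^2$-independence, implies inertia. Jaikin-Zapirain \cite{Jrigid} subsequently proved that compressed subgroups of free groups are $L^2$-independent, thereby settling the conjecture. In his terminology, free groups are \emph{$L^2$-subgroup rigid}.

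\par Let $p$ be a prime. A parallel theory for closed subgroups of free pro-$p$ groups was begun by Lubotzky \cite{Lub}. It extends to Demushkin groups, which occur as the Galois groups of the maximal pro-$p$ extensions of $p$-adic fields containing the $p$-th roots of unity. The Hanna Neumann inequality was proved for free pro-$p$ groups by Jaikin-Zapirain \cite{JHN}, and for Demushkin groups by Jaikin-Zapirain and Shusterman \cite{JSh}. Souza \cite{Sou} used $L^2$-independence to show that retracts of Demushkin groups are inert. To our knowledge, the passage from compression to inertia has remained open in this setting. It is not a formal consequence of the discrete theorem, since a finitely generated closed subgroup of a pro-$p$ completion need not arise from a subgroup of the discrete group.

\par This article settles the pro-$p$ form of the conjecture (see Conjecture \ref{conj}). The difficulty is to produce a subgroup out of linear algebra. Given a linear dependence among the Fox derivatives of the generators of $H$, one has to find a closed subgroup of smaller rank which contains $H$. Following the strategy of \cite{Jrigid}, we study the torsion in the augmentation submodule of $\ps{F/H}$. The mechanism we use is a d\'evissage familiar from Iwasawa theory: for a pro-$p$ group, a vanishing statement with coefficients in the residue field $\F_p$ propagates to all coefficient modules. Applied to a tensor square, it shows that the functions on $F/H$ which annihilate the torsion form a \emph{ring}. The spectrum of this ring is the coset space of the subgroup we seek.

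\par We now describe the contents in more detail. Section \ref{s:prelim} fixes notation and states the results that we quote. In section \ref{s:criterion}, we give a criterion for a submodule of a permutation module to arise from a closed subgroup (see Theorem \ref{criterion}). It applies to an arbitrary pro-$p$ group. We deduce Theorem \ref{closure}, which establishes $L^2$-subgroup rigidity whenever the mod-$p$ Iwasawa algebra is a Sylvester domain. By a theorem of Jaikin-Zapirain and Souza \cite{JSo}, this covers all finitely generated free-by-$\Z_p$ pro-$p$ groups.

\par Section \ref{s:inert} deals with intersections. Let $H$ be a finitely generated subgroup of a free pro-$p$ group $F$, and let $\rho(H)$ be the least rank of a subgroup containing it. Theorem \ref{main} identifies $\rho(H)$ with the inner rank of the Jacobian matrix of $H$, and proves Conjecture \ref{conj}. Writing $\rd=\max\{d-1,0\}$, we obtain for every finitely generated subgroup $K$ the bound
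\[\sum_{g\in K\backslash F/H}\rd(K\cap gHg^{-1})\leq \big(d(H)-\rho(H)+1\big)\,\rd(K).\]
For $\rho(H)=2$ this is the strengthened Hanna Neumann inequality, and for $\rho(H)>2$ it has a smaller constant. Theorem \ref{demushkin} is the corresponding result for Demushkin groups, and Example \ref{counterexample} shows that its restriction on the rank cannot be removed. We close the section by recording the Galois groups to which these results apply.

\par In section \ref{s:onerelator}, we turn to one-relator pro-$p$ groups. Theorem \ref{LW} is an analogue, for groups whose Iwasawa algebra is a Sylvester domain, of a theorem of Louder and Wilton \cite{LW} on subgroups of small rank. It implies that if the cup product of a one-relator pro-$p$ group has rank $m$, then every subgroup generated by fewer than $m$ elements is free (see Theorem \ref{cup}).

\section{Preliminaries}\label{s:prelim}

\par The prime $p$ is arbitrary. Subgroups of a pro-$p$ group $G$ are always closed, generation is understood topologically, and \emph{free} means free pro-$p$. We denote by $\Phi(G)$ the Frattini subgroup, and set $H_i(G):=H_i(G,\F_p)$. Thus $d(G)=\dim H_1(G)$, and $G$ is free if and only if $H_2(G)=0$. We refer to $d(G)$ as the rank of $G$.

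\par A \emph{Demushkin group} will mean a pro-$p$ Poincar\'e duality group of dimension $2$. Such a group $G$ has $d(G)\geq 2$ generators and one defining relation. Its subgroups of infinite index are free, and an open subgroup $U$ is a Demushkin group with
\begin{equation}\label{index}
d(U)-2=[G:U]\,\big(d(G)-2\big);
\end{equation}
see \cite[Chapter I, \S4.5]{Serre}. Subgroups of a free pro-$p$ group are free, and the open ones satisfy Schreier's formula $d(U)-1=[G:U](d(G)-1)$. The \emph{reduced rank} $\rd(K)$ is defined to be $\max\{d(K)-1,0\}$ if $K$ is free, and $d(K)-2$ if $K$ is a Demushkin group.

\begin{definition}
Let $G$ be a free pro-$p$ group of finite rank or a Demushkin group. A finitely generated subgroup $H$ of $G$ is said to be
\begin{enumerate}
\item \emph{compressed} if $d(H)\leq d(L)$ for every subgroup $L$ containing $H$,
\item \emph{inert} if $d(H\cap K)\leq d(K)$ for every finitely generated subgroup $K$,
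\item \emph{strongly inert} if $\sum_{g\in K\backslash G/H}\rd(K\cap gHg^{-1})\leq \rd(K)$ for every finitely generated subgroup $K$.
\end{enumerate}
\end{definition}

The problem of Dicks and Ventura takes the following form for pro-$p$ groups.

\begin{conjecture}\label{conj}
Every compressed subgroup of a free pro-$p$ group of finite rank is inert.
\end{conjecture}

\par Let $\Omega=\Omega(G):=\ps{G}$ be the mod-$p$ Iwasawa algebra of $G$, and let $I_G$ be its augmentation ideal. Unless we say otherwise, a module is a profinite left $\Omega$-module, and homomorphisms are continuous. For a subgroup $H$, let $I_H^G$ be the closed left ideal generated by the elements $h-1$ with $h\in H$. Then $\Omega/I_H^G=\ps{G/H}$, and we set
\[I(G/H):=I_G/I_H^G=\ker\big(\ps{G/H}\rightarrow\F_p\big).\]
Since $\Omega$ is a free profinite $\Omega(H)$-module, we have $I_H^G\simeq\Omega\hot_{\Omega(H)}I_H$. Shapiro's lemma therefore gives $H_i(G,I_H^G)\simeq H_{i+1}(H)$. In other words, a minimal presentation of $I_H^G$ has $d(H)$ generators and $\dim H_2(H)$ relations.

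\par The \emph{inner rank} of an $m\times n$ matrix over a ring is the least $e$ for which it is a product of an $m\times e$ matrix and an $e\times n$ matrix. A ring is a \emph{Sylvester domain} if it embeds in a division ring $\cD$ over which the rank of every matrix equals its inner rank; see \cite{DS} and \cite[Theorem 7.5.13]{Cohn}. Whenever $\Omega$ is a Sylvester domain, we fix such a $\cD$. The functors $\cD\otimes-$ and $\op{Tor}_i(\cD,-)$ are taken over the abstract ring $\Omega$. By a \emph{tower} in $G$, we mean a descending sequence $(V_n)$ of open normal subgroups with trivial intersection.

\begin{theorem}[Jaikin-Zapirain--Souza]\label{sylvester}
Let $G$ be a finitely generated torsion-free pro-$p$ group which has an open free-by-$\Z_p$ subgroup. Then $\Omega$ is a Sylvester domain. Moreover, let $A$ be a matrix over $\Omega$, let $(V_n)$ be a tower, and let $A_n$ be the $\F_p$-linear map defined by the image of $A$ over $\F_p[G/V_n]$. Then $\op{rank}(A_n)/[G:V_n]$ converges to the inner rank of $A$.
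\end{theorem}
\begin{proof}
See \cite[Theorem 1.1]{JSo}.
\end{proof}

The theorem applies to non-trivial free pro-$p$ groups of finite rank and to Demushkin groups, since these surject onto $\Z_p$ with free kernel.

\begin{corollary}\label{approx}
Let $G$ be as in Theorem \ref{sylvester}, and let $M$ be a module with a resolution by finitely generated free modules. Then, for every tower $(V_n)$,
\[\lim_{n\to\infty}\frac{\dim H_1(V_n,M)}{[G:V_n]}=\beta_1(M),\qquad\text{where}\quad \beta_1(M):=\dim_{\cD}\op{Tor}_1(\cD,M)\in\Z_{\geq 0}.\]
\end{corollary}
\begin{proof}
If $C_\bullet$ is such a resolution, then $\F_p[G/V_n]\otimes_\Omega C_\bullet$ computes $H_\bullet(V_n,M)$. Apply Theorem \ref{sylvester} to the two differentials adjacent to $C_1$.
\end{proof}

\par Suppose that $G$ is finitely generated and that $\Omega$ is a Sylvester domain. For a finitely generated subgroup $H$, let $\cV(H)$ be the image of $\cD\otimes I_H^G\rightarrow\cD\otimes I_G$, and set
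\[b(H):=\dim_{\cD}\cD\otimes I_H^G,\qquad \rho(H):=\dim_{\cD}\cV(H).\]
Theorem \ref{main} will show that this use of $\rho$ agrees with the one in the introduction. From a minimal presentation of $I_H^G$, we read off that
\begin{equation}\label{bounds}
\rho(H)\leq b(H)\qquad\text{and}\qquad d(H)-\dim H_2(H)\leq b(H)\leq d(H).
\end{equation}
A non-zero relation stays non-zero over $\cD$. Hence $b(H)=d(H)$ if and only if $H$ is free. In particular, $b(H)=d(H)-1$ when $H$ is a Demushkin group.

\begin{definition}[cf.\ \cite{JSh,AJ}]
The subgroup $H$ is \emph{$L^2$-independent} in $G$ if $\rho(H)=b(H)$, that is, if $\cD\otimes I_H^G\rightarrow\cD\otimes I_G$ is injective.
\end{definition}

\section{A criterion for a submodule to arise from a subgroup}\label{s:criterion}

\par Each subgroup $L$ containing $H$ determines a submodule $I_L^G/I_H^G$ of $I(G/H)$, with quotient $I(G/L)$. Most submodules are not of this form. The following criterion recognizes some that are, by the vanishing of a single group of homomorphisms.

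\begin{theorem}\label{criterion}
Let $G$ be a pro-$p$ group, $H$ be a subgroup, and $T$ be a closed submodule of $I(G/H)$. Assume that
\[\op{Hom}_\Omega\big(T,\,I(G/H)/T\big)=0.\]
Let $L$ be the set of $g\in G$ for which the class of $g-1$ lies in $T$. Then $L$ is a closed subgroup containing $H$, and $T=I_L^G/I_H^G$.
\end{theorem}

We prove the theorem after two lemmas. Completed tensor products $\hot$ without a subscript are over $\F_p$, and carry the diagonal action of $G$.

\begin{lemma}\label{devissage}
Let $T$ and $P$ be modules such that $\op{Hom}_\Omega(T,P)=0$. Then $\op{Hom}_\Omega(T,E\hot P)=0$ for every module $E$.
\end{lemma}
\begin{proof}
The module $E\hot P$ is the inverse limit of the modules $E'\otimes P$, where $E'$ ranges over the finite quotients of $E$. We may thus assume that $E$ is finite. As $G$ is pro-$p$, every composition factor of $E$ is the trivial module $\F_p$. Consequently, $E\otimes P$ has a finite filtration by closed submodules whose successive quotients are isomorphic to $P$. The lemma follows from the left exactness of $\op{Hom}_\Omega(T,-)$.
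\end{proof}

The next lemma is the Stone--Weierstrass theorem over $\F_p$. We use it in place of the correspondence between Hopf subalgebras and left ideal coideals of a cocommutative Hopf algebra, for which see \cite{Newman}.

\begin{lemma}\label{stone}
Let $Y$ be a profinite set. A unital subalgebra $\mathcal{A}$ of the ring $C(Y,\F_p)$ of continuous functions which separates the points of $Y$ is equal to $C(Y,\F_p)$.
\end{lemma}
\begin{proof}
For $f\in\mathcal{A}$ and $c\in\F_p$, the function $1-(f-c)^{p-1}$ is the indicator function of $f^{-1}(c)$. The clopen sets whose indicator functions lie in $\mathcal{A}$ therefore form a Boolean algebra which separates points. By compactness, this Boolean algebra contains every clopen set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Set $E:=\ps{G/H}/T$ and $P:=I(G/H)/T$, so that there is an exact sequence
\[0\rightarrow P\rightarrow E\xrightarrow{\ \epsilon\ }\F_p\rightarrow 0.\]
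Let $e\in E$ be the class of the coset $H$. Then $L$ is the stabilizer of $e$, and hence is a closed subgroup containing $H$. Since $H$ fixes $e\otimes e$, there is a homomorphism of modules
\[\delta:\ps{G/H}\rightarrow E\hot E,\qquad gH\mapsto ge\otimes ge.\]
The composite of $\delta$ with $1\otimes\epsilon$ is the projection onto $E$, which kills $T$. Thus $\delta$ maps $T$ into $\ker(1\otimes\epsilon)=E\hot P$. By our assumption and Lemma \ref{devissage}, we get $\delta(T)=0$. So $\delta$ induces a continuous map $\bar\delta:E\rightarrow E\hot E$ with $\bar\delta(ge)=ge\otimes ge$.

\par For a continuous linear form $\ell$ on $E$, define $f_\ell\in C(G/L,\F_p)$ by $f_\ell(gL):=\ell(ge)$. Let $\mathcal{A}$ be the space of all such functions. It contains $f_\epsilon=1$. It separates the points of $G/L$, because $gL\mapsto ge$ is injective. It is closed under multiplication, because
\[f_{\ell}\,f_{\ell'}=f_{(\ell\otimes\ell')\circ\bar\delta}.\]
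Lemma \ref{stone} now gives $\mathcal{A}=C(G/L,\F_p)$. The map $\ell\mapsto f_\ell$ is the Pontryagin dual of the natural surjection $\ps{G/L}\rightarrow E$. This surjection is therefore injective, which is to say that $T=I_L^G/I_H^G$.
\end{proof}

We shall apply the criterion to the torsion submodule. The required facts about Sylvester domains are collected below. The freeness assertion in the proof is essentially known (compare \cite[\S\S2--3]{JSo}), but we include the short argument.

\begin{lemma}\label{torsion}
Assume that $\Omega$ is a Sylvester domain, and let $M$ be a finitely generated module. Let $T$ be the kernel of $M\rightarrow\cD\otimes M$, and set $P:=M/T$. Then $T$ is closed, and
\begin{enumerate}
\item $\op{Hom}_\Omega(T,P)=0$,
\item there is an exact sequence $0\rightarrow\Omega^e\rightarrow\Omega^n\rightarrow P\rightarrow 0$, and $\op{Tor}_1(\cD,P)=0$.
\end{enumerate}
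\end{lemma}
\begin{proof}
Write $M=\Omega^n/A$. Let $\cD A\subseteq\cD^n$ be the span of $A$, let $e$ be its dimension, and set $B:=\Omega^n\cap\cD A$. Then $T=B/A$ and $P=\Omega^n/B$. We claim that $B$ has an $\Omega$-basis which is also a $\cD$-basis of $\cD A$.

\par A matrix whose rows belong to $B$ has rank at most $e$ over $\cD$, and hence inner rank at most $e$. Thus every finite subset of $B$ lies in a submodule of $\Omega^n$ generated by $e$ elements. For an open two-sided ideal $\mathfrak{a}$, let $Y_{\mathfrak{a}}$ be the set of tuples $(y_1,\dots,y_e)$ of elements of $\Omega^n$ such that
\[B\subseteq\Omega y_1+\dots+\Omega y_e+\mathfrak{a}^{\oplus n}.\]
This set is closed, and it is non-empty since $B$ has finite image modulo $\mathfrak{a}$. It shrinks with $\mathfrak{a}$, so by compactness some tuple lies in every $Y_{\mathfrak{a}}$. For this tuple, the closed submodule $B':=\sum_j\Omega y_j$ contains $B$. Comparing dimensions, we find that $y_1,\dots,y_e$ is a basis of $\cD A$. Hence $B'\subseteq B$, and the claim follows.

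\par The claim shows that $T$ is closed, and that $\cD\otimes B\rightarrow\cD^n$ is injective with image $\cD A$. This proves (2). It also shows that $\cD\otimes A\rightarrow\cD\otimes B$ is surjective, so that $\cD\otimes T=0$. Since $P$ embeds in a $\cD$-vector space, any homomorphism $T\rightarrow P$ is zero.
\end{proof}

\begin{theorem}\label{closure}
Let $G$ be a finitely generated pro-$p$ group such that $\Omega$ is a Sylvester domain, and let $H$ be a finitely generated subgroup. Set
\[\Hc:=\{g\in G\mid 1\otimes(g-1)\in\cV(H)\}.\]
Then $\Hc$ is a finitely generated subgroup containing $H$, with the following properties.
\begin{enumerate}
\item\label{cl1} It is $L^2$-independent, and $b(\Hc)=\rho(H)$.
\item\label{cl2} Every finitely generated subgroup $L\supseteq H$ satisfies $b(L)\geq\rho(H)$. If equality holds, then $L\subseteq\Hc$.
\item\label{cl3} The map $H_2(\Hc)\rightarrow H_2(G)$ is injective.
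\item\label{cl4} It is malnormal, that is, $\Hc\cap g\Hc g^{-1}=1$ for all $g\notin\Hc$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{torsion} to $M=I(G/H)$, and note that $\cD\otimes M=(\cD\otimes I_G)/\cV(H)$. By Theorem \ref{criterion}, the set $\Hc$ is a closed subgroup, and $P=I(G/\Hc)$. We thus have an exact sequence
\[0\rightarrow I_{\Hc}^G\rightarrow I_G\rightarrow P\rightarrow 0.\]
Since $I_G$ is finitely generated and $P$ is finitely presented, $I_{\Hc}^G$ is finitely generated. Hence so is $\Hc$. The vanishing of $\op{Tor}_1(\cD,P)$ shows that $\Hc$ is $L^2$-independent. By definition $\cV(\Hc)=\cV(H)$, and \eqref{cl1} follows.

\par If $L\supseteq H$, then $\cV(L)\supseteq\cV(H)$, so that $b(L)\geq\rho(L)\geq\rho(H)$. In the case of equality $\cV(L)=\cV(H)$, and therefore $L\subseteq\Hc$. This proves \eqref{cl2}.

\par Next, the sequence $0\rightarrow P\rightarrow\ps{G/\Hc}\rightarrow\F_p\rightarrow 0$ and Shapiro's lemma give an exact sequence
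\[H_2(G,P)\rightarrow H_2(\Hc)\rightarrow H_2(G).\]
The first term vanishes as $P$ has a free resolution of length one. This proves \eqref{cl3}.

\par Finally, let $g\notin\Hc$ and $a\in\Hc\cap g\Hc g^{-1}$. The difference of cosets $g\Hc-\Hc$ is a non-zero element of $P$ killed by $a-1$. As $P$ embeds in a $\cD$-vector space, this forces $a=1$.
\end{proof}

As in \cite{Jrigid}, we call $\Hc$ the \emph{$L^2$-closure} of $H$. The following consequence is the pro-$p$ form of $L^2$-subgroup rigidity.

\begin{corollary}\label{rigid}
Let $G$ and $H$ be as in Theorem \ref{closure}. Then $H$ is $L^2$-independent if and only if $b(H)\leq b(L)$ for every finitely generated subgroup $L\supseteq H$.
\end{corollary}
\begin{proof}
By parts \eqref{cl1} and \eqref{cl2} of Theorem \ref{closure}, the minimum of the numbers $b(L)$ is $\rho(H)$.
\end{proof}

\section{Intersections of subgroups and the compressed--inert conjecture}\label{s:inert}

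\par In this section, we bound the ranks of intersections with $H$ in terms of $\rho(H)$, and then combine the bound with Theorem \ref{closure}. The bound is obtained by filtering a permutation module and using the integrality of $\beta_1$. This method is due to Jaikin-Zapirain \cite{JHN} and to Jaikin-Zapirain and Shusterman \cite{JSh}, and it was applied to inertia in \cite{AJ,Sou}. We give a complete proof in the form that we need.

\subsection{A refined Hanna Neumann inequality}
Let $G$ be a non-trivial free pro-$p$ group of finite rank or a Demushkin group. Every non-trivial finitely generated subgroup of $G$ is again of one of these two kinds.

\par We shall twice use the following observation. For a subgroup $L$ of a pro-$p$ group $K$, the group $H^1(L,\F_p)$ is the direct limit of the groups $H^1(W,\F_p)$, where $W$ ranges over the open subgroups of $K$ containing $L$. Hence finitely many elements of $L$ which are linearly independent in $H_1(L)$ remain so in $H_1(W)$, for a suitable $W$.

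\begin{lemma}\label{hall}
Let $U$ be a non-trivial free pro-$p$ group of finite rank or a Demushkin group. Let $K$ be a subgroup such that $H_1(K)\rightarrow H_1(U)$ is injective. Then, for every tower $(V_n)$ in $U$,
\[\dim H_1\big(V_n,I(U/K)\big)=o\big([U:V_n]\big).\]
\end{lemma}
\begin{proof}
Choose a minimal generating set $x_1,\dots,x_d$ of $U$ such that $x_1,\dots,x_e$ generate $K$. The module $I_U$ is generated by the elements $x_i-1$, subject to at most one relation. We obtain $I(U/K)$ by setting the first $e$ generators equal to zero. Hence $I(U/K)$ is either free, or the quotient of a free module by a single non-zero element. In the second case, that element defines a map $\Omega(U)\rightarrow\Omega(U)^{d-e}$ which is injective, and remains so over the division ring of $U$. In both cases $\beta_1(I(U/K))=0$, and Corollary \ref{approx} applies.
\end{proof}

\begin{theorem}\label{HN}
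Let $G$ be as above, and let $H$ and $K$ be finitely generated subgroups with $H$ free. Then
\[\sum_{g\in K\backslash G/H}\rd(K\cap gHg^{-1})\leq\big(d(H)-\rho(H)+1\big)\,\rd(K).\]
\end{theorem}
\begin{proof}
We may assume that $K\neq1$. Choose an open subgroup $U\supseteq K$ of $G$ such that $H_1(K)\rightarrow H_1(U)$ is injective, and a tower $(V_n)$ in $G$ contained in $U$. Set $K_n:=K\cap V_n$. By Schreier's formula or \eqref{index},
\begin{equation}\label{gradient}
\lim_{n\to\infty}d(K_n)/[K:K_n]=\rd(K).
\end{equation}
Let $N:=\ps{G/H}$. Choose open submodules
\[N=N_0\supset N_1\supset N_2\supset\cdots\]
which form a base of neighbourhoods of $0$, with $N_1=I(G/H)$ and $N_i/N_{i+1}\simeq\F_p$. The chain is finite if $H$ is open. Both $N=\Omega/I_H^G$ and $\F_p$ have resolutions by finitely generated free modules, and hence so does each $N_i$. Let $\sigma(m,n)$ be the rank of the map
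\[H_1(K_n,N)\rightarrow H_1(K_n,N/N_m).\]
We estimate $\sigma(m,n)$ from above and from below.

\par \emph{Step 1: homology of $G$.} Let $a(i,n)$ be the rank of the last map in the exact sequence
\[H_2(V_n)\rightarrow H_1(V_n,N_{i+1})\rightarrow H_1(V_n,N_i)\rightarrow H_1(V_n).\]
Since $\dim H_2(V_n)\leq 1$, Corollary \ref{approx} shows that $a(i,n)/[G:V_n]$ converges to
\[a_i:=\beta_1(N_i)-\beta_1(N_{i+1}).\]
In particular, $a_i$ is a non-negative integer. The module $I_G$ is free or has a single non-zero relation, so $\op{Tor}_1(\cD,I_G)=0$. It follows that $\op{Tor}_1(\cD,N_1)$ is the kernel of $\cD\otimes I_H^G\rightarrow\cD\otimes I_G$. As $H$ is free, this gives $\beta_1(N_1)=d(H)-\rho(H)$. Now $\sum_{i\geq1}a_i\leq\beta_1(N_1)$. Allowing for the index $i=0$, we conclude that \emph{at most $d(H)-\rho(H)+1$ of the integers $a_i$ are non-zero.}

\par \emph{Step 2: the upper bound.} Let $c(i,n)$ be the rank of the map $H_1(K_n,N_i)\rightarrow H_1(K_n)$ induced by $N_i\rightarrow N_i/N_{i+1}$. It is the codimension of the image of $H_1(K_n,N_{i+1})$ in $H_1(K_n,N_i)$. Therefore
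\begin{equation}\label{sum}
\sigma(m,n)\leq\sum_{i<m}c(i,n).
\end{equation}
By Shapiro's lemma, the map $H_1(V_n,\ps{U/K})\rightarrow H_1(V_n)$ is identified with the sum of the corestriction maps
\[\iota_n:\bigoplus_{u\in U/KV_n}H_1(uK_nu^{-1})\rightarrow H_1(V_n).\]
Its kernel is a quotient of $H_1(V_n,I(U/K))$, and so has dimension $o([U:V_n])$ by Lemma \ref{hall}. Conjugation by $u$ shows that the image of $H_1(uK_nu^{-1},N_i)$ in $H_1(uK_nu^{-1})$ has dimension $c(i,n)$. The map $\iota_n$ sends the direct sum of these images into the image of $H_1(V_n,N_i)$. Hence
\[[U:KV_n]\,c(i,n)\leq a(i,n)+\dim\ker\iota_n.\]
Dividing by $[U:V_n]=[U:KV_n][K:K_n]$, we see that $c(i,n)=o([K:K_n])$ whenever $a_i=0$. For the remaining indices we use the trivial bound $c(i,n)\leq d(K_n)$. From Step 1, \eqref{gradient} and \eqref{sum}, we obtain for every $m$ that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{\sigma(m,n)}{[K:K_n]}\leq\big(d(H)-\rho(H)+1\big)\,\rd(K).
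\end{equation}

\par \emph{Step 3: the lower bound.} Let $g_1,\dots,g_t$ represent distinct double cosets for which $L_j:=K\cap g_jHg_j^{-1}$ is non-trivial. Each $L_j$ is free, although we do not yet know that its rank is finite. Fix integers $e_j$ with $1\leq e_j\leq d(L_j)$, and let $L_j'\subseteq L_j$ be generated by $e_j$ elements which are independent in $H_1(L_j)$. Then $L_j'$ is free of rank $e_j$. Choose an open subgroup $W_j\supseteq L_j$ of $K$ such that $H_1(L_j')\rightarrow H_1(W_j)$ is injective.

\par The $K$-orbits of the points $g_jH$ are disjoint closed subsets of $G/H$. Thus $N':=\bigoplus_j\ps{K/L_j}$ is a $K$-submodule of $N$. It surjects onto the finite module $Q:=\bigoplus_j\F_p[K/W_j]$. Fix $m$ so large that $N'\cap N_m$ maps to zero in $Q$. For large $n$, the group $K_n$ acts trivially on $N/N_m$, and so $H_1(K_n,N'/(N'\cap N_m))$ injects into $H_1(K_n,N/N_m)$. Consequently, $\sigma(m,n)$ is at least the rank of $H_1(K_n,N')\rightarrow H_1(K_n,Q)$. This in turn is at least the sum over $j$ of the ranks of the maps
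\[\pi_{j,n}:H_1\big(K_n,\ps{K/L_j'}\big)\rightarrow H_1\big(K_n,\F_p[K/W_j]\big).\]
By Shapiro's lemma and Schreier's formula, the source of $\pi_{j,n}$ has dimension
\[[K:L_j'K_n]\;d(L_j'\cap K_n)\geq[K:K_n]\,(e_j-1).\]
The kernel of $\ps{K/L_j'}\rightarrow\F_p[K/W_j]$ is induced from the $W_j$-module $I(W_j/L_j')$. Once $K_n\subseteq W_j$, we therefore have
\[\dim\ker\pi_{j,n}\leq[K:W_j]\,\dim H_1\big(K_n,I(W_j/L_j')\big),\]
which is $o([K:K_n])$ by Lemma \ref{hall}. Altogether,
\[\liminf_{n\to\infty}\frac{\sigma(m,n)}{[K:K_n]}\geq\sum_{j=1}^t(e_j-1).\]
Since the double cosets and the integers $e_j$ were arbitrary, comparison with \eqref{upper} proves the theorem.
\end{proof}

\subsection{Free pro-$p$ groups}
Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$. The elements $x_i-1$ form a basis of $I_F$, and the Fox derivatives of $g\in F$ are defined by $g-1=\sum_i\frac{\partial g}{\partial x_i}(x_i-1)$. If $H$ is generated by $h_1,\dots,h_k$, we refer to $(\partial h_j/\partial x_i)_{j,i}$ as a \emph{Jacobian matrix} of $H$.

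\begin{theorem}\label{main}
Let $H$ be a finitely generated subgroup of $F$. The least rank of a subgroup containing $H$ is equal to $\rho(H)$, and also to the inner rank of any Jacobian matrix of $H$. Among the subgroups of this rank which contain $H$ there is a largest one, and it is malnormal. Furthermore, the conditions below are equivalent.
\begin{enumerate}
\item\label{m1} $H$ is compressed.
\item\label{m2} $H$ is $L^2$-independent.
\item\label{m3} $H$ is strongly inert.
\item\label{m4} $H$ is inert.
\end{enumerate}
In particular, Conjecture \ref{conj} is true.
\end{theorem}
\begin{proof}
The space $\cV(H)$ is spanned by the rows of a Jacobian matrix, so the inner rank of this matrix is $\rho(H)$. Every finitely generated subgroup $L$ of $F$ is free, and thus $b(L)=d(L)$. The first two assertions now follow from Theorem \ref{closure}, and the equivalence of \eqref{m1} and \eqref{m2} is Corollary \ref{rigid}.

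\par If \eqref{m2} holds, then $\rho(H)=d(H)$, and Theorem \ref{HN} gives \eqref{m3}. If \eqref{m3} holds and $K\neq1$, then
\[d(H\cap K)\leq\rd(H\cap K)+1\leq\rd(K)+1=d(K),\]
which gives \eqref{m4}. Taking $K\supseteq H$ shows that \eqref{m4} implies \eqref{m1}.
\end{proof}

\begin{example}
The constant in Theorem \ref{HN} is attained for arbitrarily large values of $\rho(H)$. Let $d\geq2$, let $K=\langle x_1,x_2\rangle$, and let $H_0$ be a normal subgroup of $K$ of index $q=p^a$. The group $H:=\langle H_0,x_3,\dots,x_d\rangle$ is the free pro-$p$ product of $H_0$ and $\langle x_3,\dots,x_d\rangle$, and has rank $q+d-1$. It contains $x_i^q$ for all $i$, and $x_i^q-1=(x_i-1)^{q-1}(x_i-1)$. Hence $\rho(H)=d$. The right hand side in Theorem \ref{HN} is thus $q$. The retraction of $F$ onto $K$ shows that $H\cap K=H_0$, which has reduced rank $q$. For comparison, the Hanna Neumann bound is $q+d-2$.
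\end{example}

\subsection{Demushkin groups}
In a Demushkin group, an open subgroup $L$ has $b(L)=d(L)-1$. This accounts for the condition on the rank in the next result.

\begin{theorem}\label{demushkin}
Let $G$ be a Demushkin group of rank $d\geq3$, and let $H\neq G$ be a finitely generated subgroup. The conditions below are equivalent.
\begin{enumerate}
\item\label{d1} $H$ is compressed and $d(H)<d$.
\item\label{d2} $H$ is free and $L^2$-independent.
\item\label{d3} $H$ is strongly inert.
\item\label{d4} $H$ is inert and $d(H)<d$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{index}, a proper open subgroup has rank greater than $d$. Assume \eqref{d1}. Then $H$ has infinite index, and so it is free. If $\Hc$ has infinite index, then $\rho(H)=b(\Hc)=d(\Hc)\geq d(H)$, since $H$ is compressed. If $\Hc$ is open, then $\rho(H)=d(\Hc)-1\geq d-1\geq d(H)$. In either case \eqref{d2} follows from \eqref{bounds}.

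\par Theorem \ref{HN} shows that \eqref{d2} implies \eqref{d3}. Assume \eqref{d3}. Taking $K=G$ gives $\rd(H)\leq d-2$. By \eqref{index}, $H$ is not open. Hence it is free, of rank at most $d-1$. For $K\neq1$ we get $d(H\cap K)\leq\rd(K)+1\leq d(K)$, which proves \eqref{d4}. Clearly \eqref{d4} implies \eqref{d1}.
\end{proof}

\begin{example}\label{counterexample}
Every Demushkin group $G$ of rank $d\geq3$ has a compressed subgroup of rank $d$ which is not inert. Let $x_1,\dots,x_d$ generate $G$, and set $L_0:=\langle x_1,\dots,x_{d-1}\rangle$. By \eqref{index}, $L_0$ is not open. We may therefore choose $y\in\Phi(G)\setminus L_0$, and we put $H:=\langle L_0,y\rangle$.

\par If $L\supseteq L_0$ and $d(L)\leq d-1$, then $x_1,\dots,x_{d-1}$ form a basis of $H_1(L)$, so that $L=L_0$. It follows that $H$ is compressed of rank $d$. Since $H\subseteq L_0\Phi(G)\neq G$, formula \eqref{index} shows that $H$ is not open, and hence is free. Let $K$ be a subgroup of index $p$ in $G$ which does not contain $x_1$. Then
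\[d(H\cap K)=1+p(d-1)>2+p(d-2)=d(K).\]
\end{example}

\subsection{Galois groups}
Let $E$ be a finite extension of $\Q_p$. The Galois group of its maximal pro-$p$ extension is a free pro-$p$ group of finite rank if $\mu_p\not\subset E$, and a Demushkin group of rank $[E:\Q_p]+2$ otherwise \cite[\S VII.5]{NSW}. Theorem \ref{main} or Theorem \ref{demushkin} therefore applies to it. For number fields, the hypothesis of Theorem \ref{closure} is supplied by the vanishing of a $\mu$-invariant.

\begin{corollary}\label{galois}
Let $p$ be odd, $E$ be a number field, and $S$ be a finite set of places containing those above $p$ and $\infty$. Let $G$ be the Galois group of the maximal pro-$p$ extension of $E$ unramified outside $S$. Assume that the cyclotomic $\Z_p$-extension of $E(\mu_p)$ has Iwasawa invariant $\mu=0$. Then the conclusions of Theorem \ref{closure} and Corollary \ref{rigid} hold for $G$. In particular, they hold when $E$ is abelian over $\Q$.
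\end{corollary}
\begin{proof}
The group $G$ is finitely generated. The assumption implies that the subgroup fixing the cyclotomic $\Z_p$-extension of $E$ has trivial second cohomology with coefficients in $\F_p$, and so is free \cite[\S XI.3]{NSW}. Thus Theorem \ref{sylvester} applies. For abelian $E$, the assumption holds by the theorem of Ferrero and Washington \cite{FW}.
\end{proof}

\begin{remark}
For general free-by-$\Z_p$ groups, such as those in Corollary \ref{galois}, we claim only $L^2$-subgroup rigidity. The proof of Theorem \ref{HN} uses that every open subgroup has at most one defining relation.
\end{remark}

\section{One-relator pro-$p$ groups}\label{s:onerelator}

\par In this section, we illustrate part \eqref{cl3} of Theorem \ref{closure}. Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$, and let $R$ be the normal closure of a non-trivial element $r\in\Phi(F)$. Set $G:=F/R$, so that $H_2(G)\simeq R/R^p[R,F]$ has dimension one. For a discrete one-relator group, Louder and Wilton \cite{LW} proved that a subgroup is free if its rank is less than the primitivity rank of the relator. The following is a pro-$p$ counterpart.

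\begin{theorem}\label{LW}
Assume that $\Omega(G)$ is a Sylvester domain. Let $H$ be a subgroup of $G$ which is generated by $k$ elements and is not free. Then:
\begin{enumerate}[(a)]
\item $H$ lies in a malnormal one-relator subgroup $L$ with $d(L)\leq k$, for which $H_2(L)\rightarrow H_2(G)$ is an isomorphism;
\item there is a subgroup $F_0\subseteq F$ with $d(F_0)\leq k$ such that $R$ is the normal closure of an element of $\Phi(F_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $L=\Hc$, which is malnormal. It is not free, since it contains $H$. By Theorem \ref{closure}\eqref{cl3}, the map $H_2(L)\rightarrow H_2(G)$ is then an isomorphism. As $H$ is not free, $b(H)\leq k-1$. Using \eqref{bounds}, we find that
\[d(L)-1\leq b(L)=\rho(H)\leq b(H)\leq k-1.\]
This proves (a). Choose a minimal presentation $L=F'/R'$, with relator $r'\in\Phi(F')$, and lift $F'\rightarrow G$ to a homomorphism $\psi:F'\rightarrow F$. The induced map $R'/R'^p[R',F']\rightarrow R/R^p[R,F]$ is the isomorphism in (a). By Nakayama's lemma, $\psi(r')$ normally generates $R$. Hence (b) holds with $F_0=\psi(F')$.
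\end{proof}

The hypothesis of the theorem can be checked on a single $\Z_p$-quotient, by the following standard argument.

\begin{lemma}\label{muzero}
Let $\varphi:G\rightarrow\Z_p$ be a surjection. Suppose that some Fox derivative $\partial r/\partial x_j$ has non-zero image in $\Omega(\Z_p)=\ps{t}$. Then $\ker\varphi$ is free, and $\Omega(G)$ is a Sylvester domain.
\end{lemma}
\begin{proof}
The presentation gives an exact sequence $\Omega\rightarrow\Omega^d\rightarrow\Omega\rightarrow\F_p\rightarrow0$, whose first map is given by the Fox derivatives of $r$. Taking coinvariants, we see that $H_2(\ker\varphi)$ is a quotient of the kernel of the induced map $\ps{t}\rightarrow\ps{t}^d$. This map is non-zero, and hence injective. Thus $\ker\varphi$ is free, and Theorem \ref{sylvester} applies.
\end{proof}

\begin{theorem}\label{cup}
Let $G$ be a finitely generated one-relator pro-$p$ group, and let $m$ be the rank of the cup product
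\[H^1(G,\F_p)\times H^1(G,\F_p)\rightarrow H^2(G,\F_p)\simeq\F_p.\]
Then every subgroup of $G$ generated by fewer than $m$ elements is free.
\end{theorem}
\begin{proof}
We may assume that $m\geq2$. Write
\[r-1\equiv\sum_{i,j}a_{ij}(x_i-1)(x_j-1)\pmod{I_F^3}.\]
Up to a non-zero scalar, $(a_{ij})$ is the matrix of the cup product \cite[\S III.9]{NSW}. For a homomorphism $\varphi:G\rightarrow\Z_p$, the image of $\partial r/\partial x_j$ in $\ps{t}$ is congruent to $\sum_ia_{ij}\varphi(x_i)\,t$ modulo $t^2$.

\par The abelianization of $G$ has $\Z_p$-rank at least $d-1$. So the reductions modulo $p$ of the homomorphisms $\varphi$ form a subspace of $H^1(G,\F_p)$ of codimension at most one. The radical of the cup product has codimension $m\geq2$. Hence there is a $\varphi$ whose reduction lies outside the radical. It is surjective and satisfies the hypothesis of Lemma \ref{muzero}.

\par Now suppose that some subgroup generated by $k$ elements is not free, and let $L$ be as in Theorem \ref{LW}. Restriction to $L$ is an isomorphism on $H^2$. The cup product of $G$ therefore factors through that of $L$, and so $m\leq d(L)\leq k$.
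\end{proof}

\begin{example}
Let $2\leq 2g\leq d$ and
\[r=[x_1,x_2]\cdots[x_{2g-1},x_{2g}]\,u,\]
where $u$ is any element of $F$ with $u-1\in I_F^3$. The cup product has rank $2g$. By Theorem \ref{cup}, any $2g-1$ elements of $G$ generate a free pro-$p$ group, whatever the choice of $u$. When $u=1$, the elements $x_1,\dots,x_{2g}$ generate a Demushkin group, so the bound cannot be improved.
\end{example}

\begin{thebibliography}{99}

\bibitem{AJ} Y.~Antol\'in and A.~Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. \textbf{158} (2022).

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992).

\bibitem{Cohn} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{DS} W.~Dicks and E.~D.~Sontag, \emph{Sylvester domains}, J. Pure Appl. Algebra \textbf{13} (1978).

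\bibitem{DV} W.~Dicks and E.~Ventura, \emph{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. \textbf{195}, Amer. Math. Soc., 1996.

\bibitem{FW} B.~Ferrero and L.~C.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. (2) \textbf{109} (1979).

\bibitem{JHN} A.~Jaikin-Zapirain, \emph{Approximation by subgroups of finite index and the Hanna Neumann conjecture}, Duke Math. J. \textbf{166} (2017).

\bibitem{Jrigid} A.~Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, preprint, 2024.

\bibitem{JSh} A.~Jaikin-Zapirain and M.~Shusterman, \emph{The Hanna Neumann conjecture for Demushkin groups}, Adv. Math. \textbf{349} (2019).

\bibitem{JSo} A.~Jaikin-Zapirain and H.~Souza, \emph{Sylvester domains and pro-$p$ groups}, arXiv:2402.14130.

\bibitem{LW} L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022).

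\bibitem{Lub} A.~Lubotzky, \emph{Combinatorial group theory for pro-$p$ groups}, J. Pure Appl. Algebra \textbf{25} (1982).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{Newman} K.~Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra \textbf{36} (1975).

\bibitem{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Sou} H.~Souza, \emph{Inertia of retracts in Demushkin groups}, J. Group Theory (2023).

\end{thebibliography}
\end{document}
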